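\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The general solution of the non-Abelian two-dimensional Toda lattice with self-consistent sources and the control of matrix sine-Gordon kinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Goursat problem for the non-Abelian two-dimensional Toda lattice with self-consistent sources is solved for arbitrary data obeying natural growth bounds along the lattice. Every solution of this class is expressed by quasideterminants of one infinite matrix, and the rectangles on which it exists are determined. The periodic reduction gives all solutions of the matrix sine-Gordon equation with self-consistent sources, and these are global for unitary data. It is then decided exactly which multikink states can be joined by a solution with $K$ bounded nonresonant sources. If no polarization has full rank, one source steers any number of kinks, whereas the scalar equation needs one source for each kink.
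\end{abstract}

\section{Introduction}

Quasideterminants \cite{GGRW} take over the role of determinants for matrices with noncommuting entries, and many closed formulas of noncommutative soliton theory are written with them. These formulas are of two kinds. Those of the first kind, typically Darboux transformations, produce special solutions from a known one. Those of the second kind express every solution through its data.

For the non-Abelian two-dimensional Toda lattice (2DTL)
\begin{equation*}
(X_{n,x}X_n^{-1})_t+X_{n-1}X_n^{-1}-X_nX_{n+1}^{-1}=0,
\end{equation*}
studied in \cite{Mik}, formulas of the first kind were given in \cite{NW,LN}. The paper \cite{LN} also contains the kinks of the associated matrix sine-Gordon (sG) equation. A formula of the second kind was found for the finite chain, in formal power series, by Etingof, Gelfand and Retakh \cite{EGR}. It belongs to the factorization method of Leznov and Saveliev \cite{LS}, which has also been applied to the Toda hierarchy \cite{UT}, to Toda systems with fields of higher grade \cite{GS} and to the scalar sG equation \cite{MT}.

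Equations with self-consistent sources (ESCSs) were developed largely by Mel'nikov, who treated decaying solutions in $1+1$ dimensions by inverse scattering; see for example \cite{Mel}. The scalar 2DTL ESCS is due to Wang, Hu and Gegenhasi \cite{WHG}, and a Lax pair and Darboux transformations for it were given by Liu, Zeng and Lin \cite{LZL}. Chvartatskyi, Dimakis and M\"uller-Hoissen \cite{CDM} obtained matrix 2DTL and sG equations with sources, with solutions generated from any source-free seed. Cui and Li \cite{CL} constructed quasiwronskian and quasigrammian solutions of the non-Abelian 2DTL ESCS, reduced the latter to a matrix sG ESCS, and raised the question of the dynamics of its solitons. To our knowledge, all formulas known for these two systems are of the first kind.

Here we prove a formula of the second kind (Theorem \ref{thm:gen}). It is valid over any Banach algebra, for any number of sources and with no smallness assumption, and it comes with a necessary and sufficient condition for existence. For the matrix sG ESCS it covers every smooth solution (Theorem \ref{thm:sg}). The idea of factorization and the form of the Lax pair come from the works above. What we add is their combination for sources on the infinite noncommutative lattice, including convergence and completeness.

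We then turn to the dynamics. In \cite{CL} each source varies the integration constant of one soliton. We construct solutions in which each source acts on all solitons, and we find exactly which multikink states can be reached from a given one (Theorem \ref{thm:reach}). The number of bounded nonresonant sources needed to join any two states is $\max(1,\nu)$, where $\nu$ is the number of kinks whose polarization has full rank. That noncommuting coefficients accelerate solitons and turn their polarizations is known from the boomerons of Calogero and Degasperis \cite{CD}, and approximate control of a single soliton by an external term was studied in \cite{Mu}. We know of no earlier controllability theorem for self-consistent sources.

Section \ref{sec:toda} treats the lattice and Section \ref{sec:sg} the matrix sG ESCS. Section \ref{sec:concl} discusses what remains open. The longer proofs are in the appendices.

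\section{The non-Abelian 2DTL ESCS}\label{sec:toda}

Let the fields take values in a unital Banach algebra $\mathcal A$, and put $V_n=X_{n,x}X_n^{-1}$ and $U_n=X_nX_{n+1}^{-1}$. We collect the $K$ sources into a row $q_n$ and a column $r_n$, so that $q_nr_m=\sum_{i=1}^Kq_{i,n}r_{i,m}$. The system of \cite{CL} is
\begin{align}
&V_{n,t}+U_{n-1}-U_n=q_nr_{n+1}-q_{n-1}r_n,\label{T1}\\
&q_{n,x}=V_nq_n+q_{n-1},\label{T2}\\
&r_{n,x}=-r_nV_n-r_{n+1},\qquad n\in\mathbb Z.\label{T3}
\end{align}

\subsection{The general solution}

Fix a compact rectangle $\cD$ in the $(x,t)$-plane, with sides parallel to the axes, that contains the origin. We call a smooth solution on $\cD$ \emph{tame} if there is $\gamma\ge1$ such that, for every partial derivative $\partial$ of any order $\ge 0$,
\begin{equation}\label{tame}
\|\partial V_n\|+\|\partial U_n\|\le C,\qquad
\|\partial q_n\|+\|\partial r_n\|\le C\gamma^{|n|},\qquad
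\|\partial(q_nr_m)\|\le C\gamma^{m-n}\quad(m>n).
\end{equation}
The constant $C$ may depend on $\partial$, but not on $n,m,x,t$.

The \emph{Goursat data} are smooth invertible functions $X_n(x,0)$ and $X_n(0,t)$ that agree at the origin, and smooth functions $q_n(0,t)$ and $r_n(0,t)$. They determine
\[
V^0_n=V_n(x,0),\qquad U_n^0=U_n(0,t),\qquad q^0_n=q_n(0,t),\qquad r_n^0=r_n(0,t).
\]
The data are called tame if these four families satisfy \eqref{tame}. No other condition is imposed on them.

For $0<\rho<1/\gamma$, let $\cB_\rho$ be the Banach algebra of $\mathbb Z\times\mathbb Z$ matrices over $\mathcal A$ with the norm
\[
\|F\|_\rho=\sum_{k\in\mathbb Z}\rho^k\sup_n\|F_{n,n+k}\|.
\]
Introduce a lower bidiagonal matrix $L$ and a strictly upper triangular matrix $W$ by
\begin{equation}\label{LW}
L_{nm}=V_n\delta_{nm}+\delta_{n-1,m}I,\qquad
W_{nm}=U_n\delta_{n+1,m}+q_nr_m\quad(m>n).
\end{equation}
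By \eqref{tame}, the matrices $L^0(x)$ and $W^0(t)$ formed from the data are smooth functions with values in $\cB_\rho$. Solve the linear ordinary differential equations
\begin{equation*}
\Phi_x=L^0\Phi,\qquad E_t=W^0E,\qquad \Phi(0)=E(0)=I,
\end{equation*}
by the usual convergent series of iterated integrals, and put
\begin{equation*}
G(x,t)=\Phi(x)E(t)^{-1}.
\end{equation*}
Write $G_{[n]}=(G_{jk})_{j,k\ge n}$ for the $n$th corner of $G$. Its invertibility always refers to the algebra of semi-infinite matrices with finite norm $\|\cdot\|_\rho$. Define the quasideterminants
\begin{equation*}
h_{nj}=\begin{vmatrix}\boxed{G_{nj}}&G_{n,>n}\\ G_{>n,j}&G_{[n+1]}\end{vmatrix}
=G_{nj}-G_{n,>n}\,G_{[n+1]}^{-1}\,G_{>n,j}
\end{equation*}
and set
\begin{equation}\label{gen}
X_n=h_{nn}\,X_n(0,t),\qquad
q_n=\sum_{j\le n}h_{nj}\,q^0_j,\qquad
r_n=\sum_{m\ge n}r_m^0\,\bigl(G_{[n]}^{-1}\bigr)_{mn}.
\end{equation}
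The following theorem is proved in Appendix \ref{app:A}.

\begin{theorem}\label{thm:gen}
Let tame Goursat data be given on $\cD$.
\begin{enumerate}
\item[(i)] The functions \eqref{gen} take the prescribed values on the axes. They satisfy \eqref{T1}--\eqref{T3} at the site $n$ wherever $G_{[n-1]},\dots,G_{[n+2]}$ are invertible.
\item[(ii)] Every tame solution on $\cD$ with these data is given by \eqref{gen}, for all sufficiently small $\rho$. In particular there is at most one.
\item[(iii)] A tame solution on $\cD$ exists if and only if, for some $\rho<1/\gamma$, all corners are invertible on $\cD$ and
\begin{equation}\label{unif}
\sup_{n\in\mathbb Z}\ \sup_{\cD}\ \bigl\|G_{[n]}^{-1}\bigr\|_\rho<\infty .
\end{equation}
This condition holds after $\cD$ is narrowed sufficiently in either direction.
\end{enumerate}
\end{theorem}

\begin{remark}
Some growth condition is needed for (ii). Let $f(x)\not\equiv0$ vanish to infinite order at $0$. Take $X_n=I$, $r_n=0$ and $q_0=f$. Define $q_n$ for $n<0$ by repeated differentiation, and for $n>0$ by repeated integration from $0$. This solution has the same data as the one with $q_n=0$.
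\end{remark}

\subsection{Quasigrammian solutions}

Let $\mathcal A$ now be the algebra of complex $d\times d$ matrices. Sources $q_{i,n}$ and $r_{i,n}$ of sizes $d\times k$ and $k\times d$ with $k\le d$ are made square by adding zeros.

The vacuum $X_n=I$ admits the sources $\mu^{-n}e^{\mu x}\alpha(t)$ and $\mu^{n-1}e^{-\mu x}\beta(t)^T$, because their contribution to \eqref{T1} cancels. We dress this solution by the binary Darboux transformation of \cite{NW,LN}. Dressing a seed that already carries sources was done in the scalar case in \cite{LZL}. In the matrix case the amplitudes at different times need not commute, and this will be decisive in Section \ref{sec:sg}.

Let $A$ and $B$ be constant invertible square matrices of the same size with no common eigenvalue. Let $\mu_i\neq0$ lie outside their spectra. Take arbitrary smooth $d\times k$ matrices $\alpha_i(t)$ and $\beta_i(t)$, and put $M_i=\alpha_i\beta_i^T$. Let $\theta(t)$, $p(t)$ and $\Gamma(t)$ solve
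\begin{equation}\label{thp}
\begin{gathered}
\theta_t=\theta B^{-1}+\sum_iM_i\theta(B-\mu_i)^{-1},\qquad
p_t=-A^{-1}p-\sum_i(A-\mu_i)^{-1}pM_i,\\
\Gamma B-A\Gamma=p\theta .
\end{gathered}
\end{equation}
With a constant matrix $C$, define
\[
\Theta_n=\theta B^{-n}e^{Bx},\qquad P_n=A^ne^{-Ax}p,\qquad
\Omega_n=C+A^{n+1}e^{-Ax}\,\Gamma B^{-n}e^{Bx}.
\]

\begin{proposition}\label{prop:gram}
Wherever the matrices $\Omega_n$ are invertible, a solution of \eqref{T1}--\eqref{T3} is given by
\begin{gather*}
X_n=I+\Theta_n\Omega_n^{-1}P_n,\qquad
q_{i,n}=\mu_i^{-n}e^{\mu_ix}
\begin{vmatrix}\Omega_n&(\mu_i-A)^{-1}P_{n+1}\\ \Theta_n&\boxed{I}\end{vmatrix}\alpha_i,\\
r_{i,n}=\mu_i^{n-1}e^{-\mu_ix}\beta_i^T
\begin{vmatrix}\Omega_{n-1}&P_n\\ \Theta_{n-1}(B-\mu_i)^{-1}&\boxed{I}\end{vmatrix}.
\end{gather*}
\end{proposition}

The proof is in Appendix \ref{app:B}. The quasigrammians of \cite{CL} arise instead from $M_i=0$ and a time-dependent $C$.

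\subsection{From quasideterminants to determinants}

For $d\times d$ matrices, the invertibility of a corner is decided by one scalar function. Since $\Phi$ is lower triangular and $E$ is upper triangular,
\begin{equation}\label{Kn}
G_{[n]}=\Phi_{[n]}(I+\mathcal K_n)E_{[n]}^{-1},\qquad
\mathcal K_n=\Phi_{[n]}^{-1}\,\Phi_{\ge n,<n}\,(E^{-1})_{<n,\ge n}\,E_{[n]} .
\end{equation}

\begin{corollary}\label{cor:tau}
The infinite determinant $\tau_n=\det(I+\mathcal K_n)$ converges and is smooth on all of $\cD$. The corner $G_{[n]}$ is invertible exactly where $\tau_n\ne0$. Where $\tau_n\tau_{n+1}\ne0$,
\[
\det X_n=\frac{\det X_n(x,0)\,\det X_n(0,t)}{\det X_n(0,0)}\;\frac{\tau_n}{\tau_{n+1}} .
\]
\end{corollary}

This is also proved in Appendix \ref{app:A}. For $d=1$ it gives the general tame solution of the scalar 2DTL ESCS of \cite{WHG,LZL}.

\section{The matrix sG ESCS and solutions}\label{sec:sg}

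The matrix sG ESCS of \cite{CL} is the following system for complex $d\times d$ matrices, where a bar denotes entrywise conjugation:
\begin{equation}\label{sg}
\begin{gathered}
(X_xX^{-1})_t+\bar XX^{-1}-X\bar X^{-1}=\sum_{i=1}^K(q_ir_i-\bar q_i\bar r_i),\\
q_{i,x}=X_xX^{-1}q_i+\lambda_i\bar q_i,\qquad
r_{i,x}=-r_i\bar X_x\bar X^{-1}-\lambda_i\bar r_i .
\end{gathered}
\end{equation}
The $\lambda_i$ are nonzero real constants. We take $\lambda_i>0$, since $(q_i,r_i)\mapsto(\ii q_i,-\ii r_i)$ reverses the sign of $\lambda_i$. Through $X=X_0$, $q_i=q_{i,0}$ and $r_i=r_{i,1}$, the solutions of \eqref{sg} are the solutions of \eqref{T1}--\eqref{T3} that are fixed by the symmetry
\begin{equation}\label{sym}
(X_n,\ q_{i,n},\ r_{i,n})\longmapsto
(\bar X_{n+1},\ \lambda_i\bar q_{i,n+1},\ \lambda_i^{-1}\bar r_{i,n+1}).
\end{equation}
Smooth data and solutions fixed by \eqref{sym} are automatically tame.

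\subsection{The general solution}

We call Goursat data for \eqref{sg} \emph{unitary} if $X(x,0)$ and $X(0,t)$ are unitary, $X_xX^{-1}$ is purely imaginary at $t=0$, and $r_i(0,t)=\ii J_i(t)q_i(0,t)^T$ with smooth real symmetric matrices $J_i(t)$.

\begin{theorem}\label{thm:sg}
For arbitrary smooth Goursat data, \eqref{sg} has a smooth solution on $\cD$ if and only if $\tau_0$ has no zero in $\cD$. The solution is unique and is given by \eqref{gen}. For unitary data given on the two whole axes, $\tau_0$ vanishes nowhere, so \eqref{gen} solves \eqref{sg} on the whole plane.
\end{theorem}

\begin{proof}
Extend the data to all $n$ by \eqref{sym}. Then $G_{n+1,m+1}=\bar G_{nm}$, so every corner equals $G_{[0]}$ or its conjugate. By compactness and Corollary \ref{cor:tau}, condition \eqref{unif} holds exactly when $\tau_0\ne0$ on $\cD$. By uniqueness, the solution of Theorem \ref{thm:gen} is fixed by \eqref{sym}. This proves the first two statements.

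For unitary data it now suffices to show that a solution exists on every $\cD$. Given $t$ and a real symmetric $v(x)$, solve $X_x=\ii vX$ and $q_{i,x}=\ii vq_i+\lambda_i\bar q_i$ with the prescribed values at $x=0$. Then $X$ is unitary, $r_i=\ii J_iq_i^T$ satisfies its equation, and \eqref{sg} reduces to
\[
v_t=-2\im(\bar X\bar X^T)+2\sum_i\re(q_iJ_iq_i^T).
\]
The right side is real and symmetric, and so is the initial value of $v$. For each $k\ge0$ this is a smooth ordinary differential equation in the space of real symmetric $C^k$ functions of $x$. Since $\ii v$ is anti-Hermitian, $\|q_i\|\le e^{\lambda_i|x|}\|q_i(0,t)\|$ in the Frobenius norm. Hence the $C^0$ norm of the right side is bounded independently of $v$. For $k\ge1$ its $C^k$ norm is bounded in terms of the $C^{k-1}$ norm of $v$. By induction on $k$, the solution exists in every $C^k$ on the whole time interval.
\end{proof}

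\subsection{Multikink solutions}

Fix distinct numbers $\kappa_1,\dots,\kappa_N>0$ and integers $1\le k_j\le d$. Put
\[
\Lambda=\operatorname{diag}(\kappa_1I_{k_1},\dots,\kappa_NI_{k_N}),
\]
and fix a diagonal matrix $H=\operatorname{diag}(H_1,\dots,H_N)$ of the same block sizes with diagonal entries $\pm1$. A \emph{configuration} is a real matrix $\theta=(\theta_1,\dots,\theta_N)$ whose block $\theta_j$ has size $d\times k_j$ and rank $k_j$. We call $k_j$ the rank of the polarization of the $j$th kink. Define
\begin{equation*}
\Gamma=\int_{-\infty}^0e^{\Lambda y}\theta^T\theta e^{\Lambda y}\,dy,\qquad
Z=(\Gamma+\ii He^{-2\Lambda x})^{-1},\qquad
m(z)=I-\theta Z(\Lambda+z)^{-1}\theta^T .
\end{equation*}
Then $\Lambda\Gamma+\Gamma\Lambda=\theta^T\theta$. The matrix $\Gamma$ is positive definite, because the functions $e^{\kappa_jy}$ are linearly independent. Hence $Z$ exists for all $x$, is symmetric, and satisfies $\|Z\|\le\|\Gamma^{-1}\|$. The identities
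\[
Z=\Gamma^{-1}(I-\ii He^{-2\Lambda x}Z)=-\ii He^{2\Lambda x}(I-\Gamma Z)
\]
show that $Z\to\Gamma^{-1}$ as $x\to+\infty$ and $Z\to0$ as $x\to-\infty$, both exponentially fast.

The \emph{multikink state} of $\theta$ is $X_\theta(x)=m(0)$. These are kinks of the type found in \cite{LN}. Changing the sign of a column of $\theta$ does not change $X_\theta$.

\begin{proposition}\label{prop:kink}
Suppose that no $\lambda_i$ equals a $\kappa_j$. Let $\alpha_i(t),\beta_i(t)\in\R^d$ be arbitrary smooth vectors, put $M_i=\alpha_i\beta_i^T$, and let a configuration evolve by
\begin{equation}\label{ctrl}
\theta_{j,t}=\Bigl[\frac1{\kappa_j}+\sum_{i=1}^K\Bigl(\frac{M_i}{\kappa_j-\lambda_i}+\frac{M_i^T}{\kappa_j+\lambda_i}\Bigr)\Bigr]\theta_j .
\end{equation}
Then $X=X_{\theta(t)}$ solves \eqref{sg} for all $x$ and $t$. For $d\ge2$ the sources are
\[
q_i=\bigl(e^{\lambda_ix}m(\lambda_i)\alpha_i,\ \ \ii e^{-\lambda_ix}m(-\lambda_i)\beta_i\bigr),\qquad
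r_i=-\ii\begin{pmatrix}0&1\\1&0\end{pmatrix}q_i^T .
\]
For $d=1$ they are $q_i=2e^{\lambda_ix}m(\lambda_i)\alpha_i$ and $r_i=e^{-\lambda_ix}m(-\lambda_i)\beta_i$. The matrix $X$ is unitary, and $X_xX^{-1}=\ii v$ with $v=-2\im(\theta Z\theta^T)$.
\end{proposition}

This is a reduction of Proposition \ref{prop:gram}; see Appendix \ref{app:B}. For a single kink of rank one,
\[
v=\pm2\kappa\operatorname{sech}\bigl(2\kappa(x-x_0)\bigr)\frac{\theta\theta^T}{|\theta|^2},\qquad |\theta|^2e^{2\kappa x_0}=2\kappa .
\]
Thus the length of $\theta$ fixes the position of the kink, and its direction fixes the polarization.

\subsection{Control of the kinks}

A smooth solution of \eqref{sg} on $\R\times[0,T]$ is called \emph{admissible} if it has the following three properties.
\begin{enumerate}
\item[(a)] $X_xX^{-1}=\ii v$ with $v$ real and $\sup_t\int_\R\|v\|\,dx<\infty$.
\item[(b)] For each $t$, $X\bar X^{-1}\to I$ as $x\to\pm\infty$.
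\item[(c)] The sources are bounded, in the sense that all products $q_ir_i$ and $q_i\bar r_i$ are bounded.
\end{enumerate}
The solutions of Proposition \ref{prop:kink} are admissible, because $m(z)$ is bounded and tends exponentially to real limits. In particular their source term in \eqref{sg} is exponentially localized, although the $q_i$ themselves are unbounded.

We say that $\theta^1$ is \emph{reachable} from $\theta^0$ in time $T$ if some admissible solution has $X(\cdot,0)=X_{\theta^0}$ and $X(\cdot,T)=X_{\theta^1}$. This solution is not required to be a multikink at intermediate times. The sources are \emph{nonresonant} if no $\lambda_i$ equals a $\kappa_j$.

\begin{theorem}\label{thm:reach}
Let $T>0$, and let the $K\ge1$ sources be nonresonant. Then $\theta^1$ is reachable from $\theta^0$ in time $T$ if and only if there are real numbers $c_1,\dots,c_K$ such that
\begin{equation}\label{crit}
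\log\frac{|\det\theta_j^1|}{|\det\theta_j^0|}
=\frac{dT}{\kappa_j}+\sum_{i=1}^K\frac{c_i\,\kappa_j}{\kappa_j^2-\lambda_i^2}
\qquad\text{for every $j$ with } k_j=d .
\end{equation}
In that case the transition is realized by a solution from Proposition \ref{prop:kink}.
\end{theorem}

The proof is in Appendix \ref{app:C}. Let $\nu$ be the number of indices $j$ with $k_j=d$. For distinct $\lambda_i$, the Cauchy matrix $\bigl(1/(\kappa_j^2-\lambda_i^2)\bigr)$ has maximal rank. This gives the following count.

\begin{corollary}\label{cor:count}
Let the $\lambda_i$ be distinct and nonresonant, let $K\geq 1$, and let $T>0$. Every configuration is reachable from every other in time $T$ if and only if $K\ge\nu$. In particular:
\begin{enumerate}
\item[(i)] For $d\ge2$, one source at any fixed nonresonant $\lambda$ moves any number of rank-one kinks to arbitrary positions and polarizations, exactly and in arbitrarily short time.
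\item[(ii)] For $d=1$, the same task for $N$ kinks needs $N$ sources.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:res}
If resonances are allowed, the proof still gives \eqref{crit} for each $j$ with $k_j=d$ and $\kappa_j\notin\{\lambda_i\}$. Suppose that $e$ of the $\nu$ full-rank values $\kappa_j$ are resonant. Then the other $\nu-e$ determinants depend smoothly on at most $2K-e$ parameters, namely the $c_i$ and the remaining $\lambda_i$. So for $2K<\nu$ almost every target is unreachable, even if the $\lambda_i$ may be resonant and may be chosen to suit the target.
\end{remark}

\section{Conclusions and discussions}\label{sec:concl}

Formula \eqref{gen} reduces the non-Abelian 2DTL ESCS to two linear ordinary differential equations and the inversion of corners. It contains every tame solution of the lattice and every smooth solution of the matrix sG ESCS. For the kinks, noncommutativity changes the number of sources needed for complete control from $N$ to $\max(1,\nu)$. The reason is that commutators of the source amplitudes act on different kinks with different weights, and only the determinants in \eqref{crit} escape them.

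Three questions are not settled here. We have not found the sharp growth condition for uniqueness on the lattice. Theorem \ref{thm:reach} concerns multikink end states, and its analogue for breathers and radiation is open. For resonant sources we have only the lower bound of Remark \ref{rem:res}.

\appendix
\section{Proof of Theorem \ref{thm:gen} and Corollary \ref{cor:tau}}\label{app:A}

Give rows the norm $\|\ell\|=\sum_m\rho^m\|\ell_m\|$ and columns the norm $\|c\|=\sum_m\rho^{-m}\|c_m\|$. The algebra $\cB_\rho$ acts boundedly on both spaces, and $\ell c$ converges absolutely. So the products below may be regrouped and differentiated. We have
\[
G_x=L^0G,\qquad G_t=-GW^0 .
\]

If $G_{[n+1]}$ is invertible, there is a unique row $\ell_n$, supported in $m\ge n$ and with $n$th entry $I$, such that $h_n=\ell_nG$ is supported in $m\le n$. The entries of $h_n$ are the quasideterminants $h_{nj}$.

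If $G_{[n]}$ is invertible, let $c_n$ be the first column of its inverse, extended by zeros. Then $Gc_n$ has the entry $I$ at $m=n$ and vanishes for $m>n$. If both corners are invertible, the Schur complement formula gives $(c_n)_n=h_{nn}^{-1}$.

Since $\gamma\rho<1$, the series $q_n=h_nq^0$ and $r_n=r^0c_n$ in \eqref{gen} converge, with
\begin{equation}\label{qrb}
\|q_n\|\le C\gamma^{|n|}\rho^{-n}\|h_n\|,\qquad
\|r_n\|\le C\gamma^{|n|}\rho^{n}\|c_n\| .
\end{equation}
The differentiated series obey similar bounds.

\medskip\noindent\emph{Proof of (i).}
Put $w_n=(\ell_n)_{n+1}$ and $\tilde V_n=V_n^0+w_n-w_{n-1}$. The row
\[
\ell_{n,x}+\ell_nL^0-\ell_{n-1}-\tilde V_n\ell_n
\]
is supported in $m>n$. Its product with $G$ is $h_{n,x}-h_{n-1}-\tilde V_nh_n$, which is supported in $m\le n$. Since $G_{[n+1]}$ is invertible, the row vanishes, and therefore
\begin{equation}\label{hx}
h_{n,x}=\tilde V_nh_n+h_{n-1}.
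\end{equation}
The $n$th entry of \eqref{hx} shows that $\tilde V_n=X_{n,x}X_n^{-1}=V_n$. Multiplying \eqref{hx} by $q^0(t)$ gives \eqref{T2}.

Next consider the column $c_{n,x}+c_nV_n+c_{n+1}$. It is supported in $m>n$, because $(h_{nn}^{-1})_x=-h_{nn}^{-1}V_n$. For $m>n$,
\[
0=\partial_x(Gc_n)_m=(L^0Gc_n)_m+(Gc_{n,x})_m=\delta_{m,n+1}I+(Gc_{n,x})_m .
\]
Hence the product of $G$ with this column vanishes for $m>n$, and so the column is zero. Multiplying it by $r^0(t)$ gives \eqref{T3}.

The row $\ell_{n,t}$ is supported in $m>n$, and $\ell_{n,t}G=h_{n,t}+h_nW^0$. Multiply this by $c_{n+1}$. The left side becomes $w_{n,t}$, and $h_{n,t}c_{n+1}=0$ because the supports are disjoint. Thus
\begin{align*}
w_{n,t}&=\sum_{j\le n<m}h_{nj}W^0_{jm}(c_{n+1})_m\\
&=h_{nn}U_n^0h_{n+1,n+1}^{-1}+(h_nq^0)(r^0c_{n+1})
=U_n+q_nr_{n+1}.
\end{align*}
Since $V_{n,t}=w_{n,t}-w_{n-1,t}$, this gives \eqref{T1}.

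At $t=0$ the matrix $G=\Phi$ is lower triangular, so $h_{nn}=\Phi_{nn}=X_n(x,0)X_n(0,0)^{-1}$. At $x=0$ the matrix $G=E^{-1}$ is upper triangular with unit diagonal, so $h_n$ and $c_n$ are the $n$th unit row and column. Hence the data are attained.

\medskip\noindent\emph{Proof of (ii).}
Take a tame solution with constant $\gamma$, and let $\rho<1/\gamma$. The matrices \eqref{LW} are smooth in $\cB_\rho$ and satisfy
\[
L_t-W_x+[L,W]=0 .
\]
Indeed, the entries below the diagonal vanish, and the diagonal entries are \eqref{T1}. For $m>n$ the equation reads
\[
W_{nm,x}=V_nW_{nm}+W_{n-1,m}-W_{nm}V_m-W_{n,m+1},
\]
which follows from \eqref{T2}, \eqref{T3} and $U_{n,x}=V_nU_n-U_nV_{n+1}$.

So there is an invertible $\Psi(x,t)\in\cB_\rho$ with $\Psi_x=L\Psi$, $\Psi_t=W\Psi$ and $\Psi(0,0)=I$. On the axes, $\Psi(x,0)=\Phi$ and $\Psi(0,t)=E$. Put $F_-=\Psi E^{-1}$ and $F_+=\Psi\Phi^{-1}$. Then
\[
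F_{-,x}=LF_-,\quad F_-(0,t)=I,\qquad F_{+,t}=WF_+,\quad F_+(x,0)=I .
\]
Consequently $F_-^{\pm1}$ are lower triangular, and $F_+^{\pm1}$ are upper triangular with unit diagonal. From $G=F_+^{-1}F_-$ we get
\[
G_{[n]}=(F_+^{-1})_{[n]}(F_-)_{[n]},\qquad G_{[n]}^{-1}=(F_-^{-1})_{[n]}(F_+)_{[n]} .
\]
This proves \eqref{unif}. It also shows that $\ell_n$ and $h_n$ are the $n$th rows of $F_+$ and $F_-$, and that $c_n$ is the $n$th column of $F_-^{-1}$.

The diagonal of $F_{-,x}=LF_-$ now gives $X_n=h_{nn}X_n(0,t)$. The sequences $q$ and $F_-q^0$ both solve $q_x=Lq$ and agree at $x=0$. By \eqref{tame} and \eqref{qrb}, both are bounded in the norm $\sup_n\gamma^{-|n|}\|q_n\|$, in which $L$ is a bounded operator. So they coincide by Gronwall's inequality. In the same way $r=r^0F_-^{-1}$.

\medskip\noindent\emph{Proof of (iii).}
Necessity was just shown. Assume \eqref{unif}. By (i), formula \eqref{gen} is a solution on $\cD$, and it remains to check that it is tame.

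Differentiating the inverse shows that every derivative of $G_{[n]}^{-1}$ is bounded uniformly in $n$. So the same is true of $\rho^{-n}\|\partial\ell_n\|$, $\rho^{-n}\|\partial h_n\|$ and $\rho^n\|\partial c_n\|$. This bounds $V_n=V_n^0+w_n-w_{n-1}$ and $U_n=h_{nn}U_n^0(c_{n+1})_{n+1}$, and \eqref{qrb} bounds $q_n$ and $r_n$. For $m>n$ we have $q_nr_m=h_nW^{\rm s}c_m$, where $W^{\rm s}\in\cB_\rho$ is the source part of $W^0$. Hence $\|\partial(q_nr_m)\|\le C\rho^{n-m}$. So \eqref{tame} holds with $1/\rho$ in place of $\gamma$.

Finally, \eqref{unif} holds on the two axes, where $G$ and $G^{-1}$ are triangular. It extends to a neighbourhood of them by a Neumann series. \qed

\medskip\noindent\emph{Proof of Corollary \ref{cor:tau}.}
The semi-infinite matrices with $\sum_{j,k}\rho^{k-j}\|F_{jk}\|<\infty$ form an ideal in the corner algebra. We use the classical theory of von Koch determinants \cite{GGK}, after conjugating by $\operatorname{diag}(\rho^{j})$. For $F$ in this ideal, the determinants of the finite sections of $I+F$ converge. The limit is analytic in $F$, multiplicative, and invariant under conjugation, and it is nonzero exactly when $I+F$ is invertible.

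Since $\Phi\in\cB_{\rho/2}$, we have $\|\Phi_{jl}\|\le C(\rho/2)^{j-l}$. Therefore
\[
\sum_{j,k\ge n}\ \sum_{l<n}\rho^{k-j}\|\Phi_{jl}\|\,\|(E^{-1})_{lk}\|
\le C\|E^{-1}\|_\rho\sum_{l<n\le j}2^{l-j}<\infty ,
\]
and likewise for all derivatives. So $\mathcal K_n$ is a smooth function with values in the ideal, and \eqref{Kn} gives the first two statements.

Block elimination of the first row and column reduces $G_{[n]}$, $\Phi_{[n]}$ and $E_{[n]}$ to $h_{nn}\oplus G_{[n+1]}$, $\Phi_{nn}\oplus\Phi_{[n+1]}$ and $I\oplus E_{[n+1]}$. The eliminating factors differ from $I$ by nilpotent matrices of finite rank in the ideal, so they have determinant one. Hence $\tau_n=\det(\Phi_{nn}^{-1}h_{nn})\,\tau_{n+1}$, which is the stated formula. \qed

\section{Proof of the quasigrammian solutions}\label{app:B}

\emph{Proof of Proposition \ref{prop:gram}.}
The definitions and the Sylvester equation in \eqref{thp} give
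\[
\Theta_{n,x}=\Theta_{n-1},\quad P_{n,x}=-P_{n+1},\quad
\Omega_{n,x}=P_{n+1}\Theta_n,\quad \Omega_n-\Omega_{n-1}=-P_n\Theta_n .
\]
Put $y_n=\Theta_n\Omega_n^{-1}$, $\hat y_n=\Omega_{n-1}^{-1}P_n$, $w_n=\Theta_n\Omega_n^{-1}P_{n+1}$ and $V_n=w_{n-1}-w_n$. From $\Omega_n^{-1}-\Omega_{n-1}^{-1}=\hat y_ny_n$ we obtain
\begin{equation}\label{yx}
y_{n,x}=V_ny_n+y_{n-1},\qquad \hat y_{n,x}=-\hat y_nV_n-\hat y_{n+1}.
\end{equation}
It follows that $X_n=I+y_nP_n$ satisfies $X_{n,x}=V_nX_n$. Its inverse is $X_n^{-1}=I-\Theta_n\hat y_n$.

Suppress the index $i$ and write
\begin{gather*}
\psi_n=\mu^{-n}e^{\mu x}\alpha,\qquad \phi_n=\mu^{n-1}e^{-\mu x}\beta^T,\\
\omega_n=(\mu-A)^{-1}P_{n+1}\psi_n,\qquad \hat\omega_n=\phi_{n+1}\Theta_n(B-\mu)^{-1}.
\end{gather*}
Then $q_n=\psi_n-y_n\omega_n$, $r_n=\phi_n-\hat\omega_{n-1}\hat y_n$ and $\psi_n\phi_{n+1}=M$. Moreover,
\begin{align*}
\omega_{n,x}&=P_{n+1}\psi_n,& \omega_n-\omega_{n-1}&=-P_n\psi_n,\\
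\hat\omega_{n,x}&=\phi_{n+1}\Theta_n,& \hat\omega_n-\hat\omega_{n-1}&=-\phi_n\Theta_n .
\end{align*}
Together with \eqref{yx}, these relations give \eqref{T2} and \eqref{T3}.

Differentiate the Sylvester equation in $t$. Its solution is unique, so
\[
\Gamma_t=-A^{-1}p\theta B^{-1}-\sum(A-\mu)^{-1}pM\theta(B-\mu)^{-1},
\]
where sums run over the sources. Combining this with \eqref{thp},
\begin{gather*}
\Theta_{n,t}=\Theta_{n+1}+\sum\psi_n\hat\omega_n,\qquad
P_{n+1,t}=-P_n+\sum\omega_n\phi_{n+1},\\
\Omega_{n,t}=-P_n\Theta_{n+1}+\sum\omega_n\hat\omega_n .
\end{gather*}
Consequently
\begin{align*}
w_{n,t}&=I-(I+y_nP_n)(I-\Theta_{n+1}\hat y_{n+1})\\
&\qquad+\sum\bigl[\psi_n\phi_{n+1}-(\psi_n-y_n\omega_n)(\phi_{n+1}-\hat\omega_n\hat y_{n+1})\bigr]\\
&=I+\sum_iM_i-U_n-\sum_iq_{i,n}r_{i,n+1}.
\end{align*}
The first two terms do not depend on $n$, so $V_n=w_{n-1}-w_n$ satisfies \eqref{T1}. \qed

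\medskip\noindent\emph{Proof of Proposition \ref{prop:kink}.}
In Proposition \ref{prop:gram} take $B=-A=\Lambda$, $C=-\ii\Lambda H$ and $p=\theta^T$. For each $i$ use two lattice sources, with
\[
(\mu,\alpha,\beta)=(\lambda_i,\alpha_i,\beta_i)\qquad\text{and}\qquad(\mu,\alpha,\beta)=(-\lambda_i,\ii\beta_i,-\ii\alpha_i).
\]
Their amplitudes are $M_i$ and $M_i^T$, so both differential equations in \eqref{thp} become \eqref{ctrl}. That equation preserves the rank of $\theta_j$.

Let $Z_n$ and $m_n$ denote $Z$ and $m$ for even $n$, and their conjugates for odd $n$. Here $m(z)$ is used only for real $z$. Then
\[
\Omega_n^{-1}=\Lambda^ne^{-\Lambda x}Z_ne^{-\Lambda x}(-\Lambda)^{-n-1}
\]
exists everywhere, and
\[
X_n=m_n(0),\qquad q_n=\mu^{-n}e^{\mu x}m_n(\mu)\alpha,\qquad
r_n=\mu^{n-1}e^{-\mu x}\beta^Tm_{n-1}(-\mu)^T .
\]
Both lattice sources are fixed by \eqref{sym} with the same $\lambda_i$. Placing them side by side gives the stated $q_i$ and $r_i$, for which
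\[
q_ir_i=m(\lambda_i)M_im(-\lambda_i)^T+m(-\lambda_i)M_i^Tm(\lambda_i)^T .
\]
For $d=1$ the two terms are equal, so we may keep the first source and double it.

Finally $w_n=\theta Z_n\theta^T$, so $V_0=\bar w_0-w_0=\ii v$ with $v$ real and symmetric. As $X\to I$ for $x\to-\infty$, the matrix $X$ is unitary. \qed

\section{Proof of Theorem \ref{thm:reach}}\label{app:C}

\emph{Sufficiency.}
For a real $d\times d$ matrix $M$, put
\[
\xi_i(M)=\Bigl(\frac{M}{\kappa_j-\lambda_i}+\frac{M^T}{\kappa_j+\lambda_i}\Bigr)_{j=1}^N\in\R^N\otimes\mathfrak{gl}_d(\R).
\]
Let $\mathfrak g$ be the Lie algebra generated by all $\xi_i(M)$. Let $\mathfrak k$ be the space of antisymmetric matrices and $\mathfrak p$ the space of traceless symmetric matrices. The brackets $[\mathfrak k,\mathfrak p]$ span $\mathfrak p$, and the brackets $[\mathfrak p,\mathfrak p]$ span $\mathfrak k$. For $d=1$ both spaces are zero.

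Define $a,b\in\R^N$ by
\[
a_j=\frac{2\lambda_1}{\kappa_j^2-\lambda_1^2},\qquad b_j=\frac{2\kappa_j}{\kappa_j^2-\lambda_1^2},
\]
and multiply such vectors componentwise. Then $\xi_1(\mathfrak k)=a\otimes\mathfrak k$ and $\xi_1(\mathfrak p)=b\otimes\mathfrak p$. By induction, $\mathfrak g$ contains $a^lb\otimes\mathfrak p$ for all $l\ge0$. The $a_j$ are distinct and the $b_j$ are nonzero, so by Vandermonde's determinant the vectors $a^lb$ span $\R^N$. Hence $\mathfrak g$ contains $\R^N\otimes\mathfrak p$, and one more bracket gives $\R^N\otimes\mathfrak{sl}_d(\R)$. It also contains every $\xi_i(I)$.

We use the following standard fact \cite{JS}. The subgroup of a Lie group generated by a family of one-parameter subgroups is the connected Lie subgroup whose Lie algebra is generated by their generators. Apply it to the subgroups $\exp\bigl(s\,\xi_i(e_ke_l^T)\bigr)$, $s\in\R$, where $e_1,\dots,e_d$ is the standard basis. It shows that every $(g_1,\dots,g_N)$ with
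\begin{equation}\label{detg}
\det g_j=\exp\sum_{i=1}^K\frac{c_i\kappa_j}{\kappa_j^2-\lambda_i^2},\qquad j=1,\dots,N,
\end{equation}
is a finite product of elements of these subgroups.

Divide $[0,T]$ into one subinterval for each factor, ordered from the rightmost factor to the leftmost. On the subinterval of $\exp\bigl(s\,\xi_i(e_ke_l^T)\bigr)$, take $\alpha_i=s\chi(t)e_k$ and $\beta_i=\chi(t)e_l$, and set the other amplitudes to zero. Here $\chi$ is smooth, is supported in the interior of the subinterval, and has $\int\chi^2dt=1$. Then \eqref{ctrl} gives
\[
\theta_j(T)=e^{T/\kappa_j}g_j\theta_j(0).
\]

Now assume \eqref{crit}. If $k_j<d$, there is a matrix $g_j$ of any prescribed positive determinant with $e^{T/\kappa_j}g_j\theta_j^0=\theta_j^1$. If $k_j=d$, take $g_j=e^{-T/\kappa_j}\theta_j^1(\theta_j^0)^{-1}$, after changing the sign of a column of $\theta^1_j$ if necessary. This matrix satisfies \eqref{detg} by \eqref{crit}. So Proposition \ref{prop:kink} provides the required solution.

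\medskip\noindent\emph{Necessity.}
Take an admissible solution joining the two states. We follow the norming constant of each full-rank kink, in the manner of the scattering theory for sources \cite{Mel}.

\smallskip\noindent\emph{Step 1: the Lax pair and its limits.}
Put $U=X\bar X^{-1}$, $u_i=q_ir_i$ and $\hat u_i=q_i\bar r_i$. Then
\begin{equation}\label{ux}
\begin{gathered}
U_x=\ii(vU+Uv),\qquad
u_{i,x}=\ii(vu_i+u_iv)-2\ii\lambda_i\im\hat u_i,\\
\hat u_{i,x}=\ii[v,\hat u_i]-2\ii\lambda_i\im u_i .
\end{gathered}
\end{equation}
For $z>0$ different from all $\lambda_i$, consider the real-linear system for $\psi\in\mathbb C^d$
\begin{equation}\label{lax}
\psi_x=\ii v\psi+z\bar\psi,\qquad
\psi_t=\cW\psi:=\frac{U\bar\psi}{z}+\sum_i\frac{zu_i\bar\psi+\lambda_i\hat u_i\psi}{z^2-\lambda_i^2}.
\end{equation}
Using \eqref{ux}, one finds
\[
\psi_{xt}-\psi_{tx}=\Bigl(\ii v_t+\bar U-U-\sum_i(u_i-\bar u_i)\Bigr)\psi ,
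\]
which vanishes by \eqref{sg}. So the system is compatible. By admissibility and the first equation of \eqref{ux}, $\cW$ is bounded on $\R\times[0,T]$.

By \eqref{ux}, the real parts of $u_i$ and $\hat u_i$ have integrable $x$-derivatives. The bounded functions $f_\pm=\im(u_i\pm\hat u_i)$ have $f_{\pm,x}\pm2\lambda_if_\pm\in L^1(\R)$, so they tend to zero at both ends. Hence $u_i$ and $\hat u_i$ have real limits $u_i^\pm(t)$ and $\hat u_i^\pm(t)$ as $x\to\pm\infty$. Since $\re\tr\hat u_i$ does not depend on $x$, we have $\tr\hat u_i^+=\tr\hat u_i^-$.

The limit of $\cW$ at $-\infty$ therefore acts on $\R^d$ by a real matrix $w_-$, and its limit at $+\infty$ acts on $\ii\R^d$ by a real matrix $w_+$, where
\[
w_\pm=\mp\frac Iz+\sum_i\frac{\mp zu_i^\pm+\lambda_i\hat u_i^\pm}{z^2-\lambda_i^2}.
\]
These matrices are bounded and measurable in $t$. Moreover,
\begin{equation}\label{trw}
\int_0^T\tr(w_+-w_-)\,dt=-\frac{2dT}{z}-2\sum_i\frac{c_iz}{z^2-\lambda_i^2},\qquad
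c_i=\frac12\int_0^T\tr(u_i^++u_i^-)\,dt ,
\end{equation}
and the $c_i$ do not depend on $z$.

\smallskip\noindent\emph{Step 2: the Jost solutions.}
Let $\Pi(x,y)$ be the real-linear propagator of the first equation of \eqref{lax}, acting on matrices column by column. Gronwall's inequality gives $\|\Pi(x,y)\|\le Ce^{z|x-y|}$, uniformly in $t$. The limits
\[
\Psi_-(x)=\lim_{y\to-\infty}e^{zy}\,\Pi(x,y)I,\qquad
\Psi_+(x)=\lim_{y\to+\infty}e^{-zy}\,\Pi(x,y)(\ii I)
\]
exist, because the $y$-derivatives of these expressions are $O(\|v(y)\|)$.

Let $\psi$ be a solution and $f$ a real vector. From $\psi(x)=\Pi(x,y)\psi(y)$ we see that $\psi=\Psi_-f$ if $e^{-zx}\psi\to f$ at $-\infty$, and that $\psi=\Psi_+f$ if $e^{zx}\psi\to\ii f$ at $+\infty$.

Compatibility gives $\Pi_t=\cW(x)\Pi-\Pi\,\cW(y)$. Integrate this in $t$ and pass to the limit in $y$ by dominated convergence. The result is
\[
\Psi_{\pm,t}=\cW\Psi_\pm-\Psi_\pm w_\pm\qquad\text{for almost every }t,
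\]
with $\Psi_\pm$ absolutely continuous in $t$. Suppose that $\Psi_-=\Psi_+S(0)$ at $t=0$, with a real invertible matrix $S(0)$, and let $S(t)$ solve $S_t=w_+S-Sw_-$. Then $\Psi_-$ and $\Psi_+S$ satisfy the same linear equation in $t$, so $\Psi_-=\Psi_+S(t)$ for all $t$. By Liouville's formula,
\begin{equation}\label{detS}
\log|\det S(T)|-\log|\det S(0)|=\int_0^T\tr(w_+-w_-)\,dt .
\end{equation}

\smallskip\noindent\emph{Step 3: the value of $S$ for a multikink state.}
By \eqref{yx} with $n=0$, the matrix $\psi=\ii\theta Ze^{-\Lambda x}$ satisfies $\psi_x=\ii v\psi+\bar\psi\Lambda$. Also
\[
\psi e^{-\Lambda x}=\ii\theta(e^{2\Lambda x}\Gamma+\ii H)^{-1}\to\theta H\quad(x\to-\infty),\qquad
\psi e^{\Lambda x}\to\ii\theta\Gamma^{-1}\quad(x\to+\infty).
\]
Let $k_j=d$ and $z=\kappa_j$. The $j$th block of $\psi$ is then $\Psi_-\theta_jH_j=\Psi_+(\theta\Gamma^{-1})_j$. Its columns are linearly independent over $\R$, by its behaviour at $-\infty$. So $\Psi_-=\Psi_+S$ for exactly one real matrix $S$, namely
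\[
S=(\theta\Gamma^{-1})_j\,(\theta_jH_j)^{-1}.
\]
Since $\theta^T\theta\Gamma^{-1}=\Lambda+\Gamma\Lambda\Gamma^{-1}$, we have
\[
\det\bigl(I-\theta\Gamma^{-1}(\Lambda+\zeta)^{-1}\theta^T\bigr)=\frac{\det(\zeta-\Lambda)}{\det(\zeta+\Lambda)} .
\]
Multiply by $(\zeta+\kappa_j)^d$ and let $\zeta\to-\kappa_j$. This shows that $\det(\theta\Gamma^{-1})_j\det\theta_j$ is a nonzero constant that depends only on $\Lambda$ and $j$. Hence
\[
\log|\det S|=\text{const}-2\log|\det\theta_j| .
\]
Use this at $t=0$ and at $t=T$ in \eqref{detS}. Together with \eqref{trw} at $z=\kappa_j$, it gives \eqref{crit}. \qed

\end{document}
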